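\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\floatstyle{ruled}
\newfloat{algorithm}{thp}{lop}
\floatname{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fest}{\widehat{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\vv}{\varphi}
\newcommand{\Rev}{\mathrm{Rev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof for Ironing in the Dark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Roughgarden and Schrijvers showed that, in matroid and position
environments, their Empirical Myerson auction learns near-optimal revenue
from samples of an arbitrary bounded distribution. This paper gives a short
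proof of their theorem, for the same auction and with the constant improved
from $3$ to $2$. The proof rests on one observation: in any truthful
auction, a bidder's payment, plus the estimated virtual value of the
allocation she does not receive, is nondecreasing in her bid. The only
result used without proof is the Dvoretzky--Kiefer--Wolfowitz inequality.
\end{abstract}

\section{Introduction}

Myerson's optimal auction~\cite{Myerson81} is computed from the distribution
of the bidders' valuations. In the model of Cole and
Roughgarden~\cite{Cole14}, the seller has only samples from that
distribution and must still earn almost the optimal revenue. When the
distribution is irregular, she has to learn a reserve price together with a
set of \emph{ironing intervals}, within which bids are treated as equal.

We study the version of this problem solved by Roughgarden and
Schrijvers~\cite{RS16}. There are $n$ single-parameter bidders, whose values
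are drawn independently from an unknown distribution $F$ on $[0,H]$. The
seller sees $m$ independent samples from $F$. She shifts their empirical
distribution downward to get a pessimistic estimate $G$, and runs the auction
with the reserve price and ironing intervals of $G$. The main theorem
of~\cite{RS16} says that, with probability at least $1-\delta$, her expected
revenue is within $3\eps nH$ of optimal, where
$\eps=\sqrt{\ln(2/\delta)/(2m)}$.

\subsection{Our Results}

We give a new proof of this theorem, which yields the bound $2\eps nH$
(Theorem~\ref{thm:main}). It covers the same environments, including all
matroid and position environments, and allows atoms in $F$ and arbitrary
tie-breaking among equal ironed bids.

The argument fits in a paragraph. Let $\vv$ be the ironed virtual value
function of $G$, truncated at zero. If a bidder with value $v$ receives
allocation $x(v)$ and pays $p(v)$, call
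\[
  g(v)=p(v)+\bigl(1-x(v)\bigr)\,\vv(v)
\]
her \emph{adjusted payment}. Truthfulness makes $g$ a nondecreasing function
with values in $[0,H]$ (Lemma~\ref{lem:monotone}). Replacing $G$ by $F$
therefore raises its mean by an amount between $0$ and $2\eps H$. Under $G$,
Myerson's inequality says that the learned auction $A$ has the largest
possible mean adjusted payment. So under $F$, no auction beats $A$ in
adjusted payments by more than $2\eps H$ per bidder. Finally, $A$ has the
smallest total adjustment $\sum_i(1-x_i)\vv(v_i)$ on every bid profile,
because it maximizes $\sum_i x_i\vv(v_i)$. Removing the adjustments can only
improve its standing.

The proof never refers to the revenue curve, virtual values, or optimal
auction of $F$, and it treats all environments in the same way.

\subsection{Why Payments Need Adjusting}

It is tempting to argue instead that every auction earns about the same
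revenue under $F$ as under $G$. With more than one item, this loses too
much.

\begin{example}[Revenue Is Not Stable Enough]\label{ex:unstable}
Sell $n/2$ units to $n\ge4$ bidders by the Vickrey auction. Each value is $1$
with probability $\theta$ and $0$ otherwise. The revenue is $n/2$ if more
than half of the values are $1$, and $0$ otherwise. By Chebyshev's
inequality, this event has probability at most $1/4$ when
$\theta=1/2-1/\sqrt n$ and at least $3/4$ when $\theta=1/2+1/\sqrt n$. The
expected revenue thus moves by $\Omega(n^{3/2})$ times the distance between
the two distribution functions.
\end{example}

The instability comes from the effect of one bid on the payments of the other
bidders. Adjusted payments let us avoid estimating this effect. When we
study a bidder we change only her own distribution, and her competitors keep
the distribution $F$ throughout. The competition between bidders enters
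just once, through an inequality that holds on every bid profile.

\subsection{Related Work}

The theorem and the algorithm are due to Roughgarden and
Schrijvers~\cite{RS16}. Their proof uses a ``switching trick'' to move
ironing from the allocation rule to the revenue curve. It then sandwiches
the true revenue curve between two empirical ones, and follows the sandwich
through ironing and reserve prices in a case analysis. We keep their use of
the DKW inequality and replace these steps.

Brustle, Cai and Daskalakis~\cite{BCD20} prove that, for a single item,
Myerson's auction for a distribution within Kolmogorov distance $\alpha$ of
the truth loses $O(\alpha nH)$; see also Cai and Daskalakis~\cite{CD17}. This
is the shortest earlier route that we know for one item. It proceeds through
the stability of an auction's revenue, and Example~\ref{ex:unstable} shows
that such stability does not hold uniformly in matroid environments.

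Devanur, Huang and Psomas~\cite{DHP16} prove \emph{strong revenue
monotonicity} for matroids: the optimal auction for $G$ earns at least as
much on a dominating distribution as on $G$. Their proof compares two
amortized gain functions under a coupling of quantiles. Adjusted payments
are also a form of amortization, but we need neither their theorem nor a
coupling. Guo, Huang and Zhang~\cite{GHZ19} point out that the algorithm
of~\cite{RS16} is the optimal auction for a dominated empirical distribution,
a view that we adopt. Using a different downward shift, strong monotonicity,
and an information-theoretic argument, they show that
$\widetilde O(nkH^2/\gamma^2)$ samples give loss $\gamma$ in a matroid of
rank $k$; see also~\cite{GHTZ21}. Chen, Huang, Majdi and Yan~\cite{CHMY23}
prove approximate forms of strong monotonicity, including one for uniformly
close distributions, and extend this sample bound to downward-closed
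environments. These results allow non-identical bidders and improve
on~\cite{RS16} when $k$ is small. Our contribution is the proof, not the
rate. Bounds through the complexity of a class of
auctions~\cite{MR15,DHP16,GN17} have a worse dependence on $\gamma$.

Several of our ingredients are classical. Lemma~\ref{lem:myerson} is
Myerson's inequality~\cite{Myerson81}, in the revenue-curve language of Bulow
and Roberts~\cite{BR89} and for finite supports as in Elkind~\cite{E07}.
Using fixed virtual values as a certificate against all auctions is the
duality viewpoint of Cai, Devanur and Weinberg~\cite{CDW16}. The case
$\vv=0$ of Lemma~\ref{lem:monotone} is the monotonicity of payments, which is
the standard reason that a single bidder's revenue respects stochastic
dominance (see Hart and Reny~\cite{HR15}). We are not aware of an earlier
use of that lemma with a bid-dependent $\vv$ to compare auctions across
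distributions.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the model and proves the standard facts that
we need. Section~\ref{sec:main} proves the main theorem.
Section~\ref{sec:environments} checks its hypothesis for matroid and position
environments, and Section~\ref{sec:no-regret} recovers the no-regret bound
of~\cite{RS16}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Empirical Distribution and the DKW Inequality}

We identify a distribution on $[0,H]$ with its distribution function. Let
$\Fest$ be the empirical distribution of $m$ independent samples from $F$,
let $\delta\in(0,1)$, and put $\eps=\sqrt{\ln(2/\delta)/(2m)}$. The
Dvoretzky--Kiefer--Wolfowitz (DKW) inequality, with Massart's
constant~\cite{DKW56,Massart90}, states that
$\sup_v|\Fest(v)-F(v)|\le\eps$ with probability at least $1-\delta$. Define a
distribution $G$ on $[0,H]$ by
\[
  G(v)=\min\{1,\Fest(v)+\eps\}.
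\]
It has finite support, which includes $0$.

\begin{lemma}\label{lem:dkw}
With probability at least $1-\delta$, every nondecreasing
$g:[0,H]\to[0,H]$ satisfies
\[
  \E_G[g]\;\le\;\E_F[g]\;\le\;\E_G[g]+2\eps H.
\]
\end{lemma}

\begin{proof}
On the DKW event, $F\le G\le F+2\eps$. Hence, for a set of the form $(a,H]$
or $[a,H]$, its probability under $F$ minus its probability under $G$ lies in
$[0,2\eps]$. Each set $\{g>t\}$ has this form, and
$\E[g]=\int_0^H\Pr[g>t]\,dt$.
\end{proof}

\subsection{Environments and Truthful Auctions}

An \emph{environment} is a compact set $\X\subseteq[0,1]^n$ of feasible
allocations. We assume that it is downward-closed, meaning that setting a
coordinate to zero preserves feasibility. As in~\cite{RS16}, we consider
environments in which welfare maximization depends only on the order of the
bids. Formally, $\X$ is \emph{ordinal} if a maximizer of $\sum_i w_ix_i$, for
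any $w\ge0$, also maximizes $\sum_i f(w_i)x_i$ for every nondecreasing $f$
with $f(0)=0$.\footnote{It is equivalent to ask this only for strictly
increasing $f$: apply that condition to $f(t)+\eta t$ and let
$\eta\downarrow0$. We use the property only for the maximizers that the
auction selects.}

Fix a truthful auction, possibly randomized. The \emph{interim rule} of a
bidder is the pair of functions $x(v)$ and $p(v)$ giving her expected
allocation and payment when she bids $v$ and the other bids are drawn from
$F$. We use the usual normalization $0\le p(v)\le v\,x(v)$. For $v<w$,
neither type gains by reporting the other, so
\begin{equation}\label{eq:ic}
  v\,\bigl(x(w)-x(v)\bigr)\;\le\;p(w)-p(v)\;\le\;w\,\bigl(x(w)-x(v)\bigr).
\end{equation}
In particular, $x$ is nondecreasing. We write $\Rev(M)$ for the expected
revenue of an auction $M$ when all values are drawn from $F$.

Let $r$ be a reserve price and $\I$ a finite set of disjoint intervals
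$[a,b)$ with $a\ge r$. The \emph{ironed bid} $\beta(v)$ is $0$ if $v<r$, is
$a$ if $v\in[a,b)\in\I$, and is $v$ otherwise. The auction $A^{(\I,r)}$
rejects the bids below $r$ and, subject to this, chooses an allocation
maximizing $\sum_i\beta(v_i)x_i$. Ties are broken by any rule, deterministic
or random, that sees only the ironed bids. By downward closure, the chosen
allocation is a maximizer over all of $\X$. Raising $\beta(v_i)$ cannot lower
$x_i$ in such a maximizer, so for any fixed bids of the others the payment
$v\,x_i(v)-\int_0^v x_i(t)\,dt$ makes the auction truthful. Each of its
interim rules \emph{respects} $(\I,r)$, meaning that $x$ vanishes below $r$
and is constant on each interval of $\I$.

\subsection{Virtual Values from the Revenue Curve}\label{sec:curve}

Let $s_1>\dots>s_\ell=0$ be the support of $G$. Put
$q_j=\Pr_{v\sim G}[v\ge s_j]$ and $q_0=0$. Let $C$ be the smallest
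nonnegative, nondecreasing, concave function on $[0,1]$ with
$C(q_j)\ge q_js_j$ for $j=1,\dots,\ell$. Call the price $s_j$ \emph{tight} if
$C(q_j)=q_js_j$. The function $C$ is piecewise linear and bends only at the
quantiles of tight prices. Since $C(q)\le qs_1$, we have $C(0)=0$ and $s_1$ is
tight.

The \emph{reserve price} $r$ of $G$ is any $s_j$ that maximizes $q_js_j$. It
is tight, and $C$ is constant to the right of its quantile. The set $\I$ of
\emph{ironing intervals} of $G$ consists of the intervals $[a,b)$ between
consecutive tight prices $b>a\ge r$. With $s_0=\infty$, the \emph{virtual
value} is the slope
\[
  \vv(v)=\frac{C(q_j)-C(q_{j-1})}{q_j-q_{j-1}}
  \qquad\text{for } v\in[s_j,s_{j-1}).
\]

\begin{fact}\label{fact:phi}
The function $\vv$ is nondecreasing, $\vv(\beta(v))=\vv(v)$, and
$0\le\vv(v)\le v$.
\end{fact}

\begin{proof}
Since $C$ is concave and nondecreasing, $\vv$ is nondecreasing and
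nonnegative. By the shape of $C$, it vanishes below $r$, and it is constant
on each interval of $\I$ and from $s_1$ upward. This gives
$\vv(\beta(v))=\vv(v)$, and leaves $\vv(v)\le v$ to be checked only at tight
prices $s_j$. There, concavity gives $\vv(s_j)\le C(q_j)/q_j=s_j$.
\end{proof}

\begin{lemma}[Myerson's Inequality]\label{lem:myerson}
Every interim rule $(x,p)$ of a truthful auction satisfies
$\E_G[p]\le\E_G[\vv x]$, with equality if it respects $(\I,r)$.
\end{lemma}

\begin{proof}
Let $\Delta x_j=x(s_j)-x(s_{j+1})$ and $\Delta p_j=p(s_j)-p(s_{j+1})$ for
$j<\ell$, and let $\Delta x_\ell=x(0)$ and $\Delta p_\ell=p(0)=0$.
By~\eqref{eq:ic}, $\Delta x_j\ge0$ and $\Delta p_j\le s_j\Delta x_j$. Summing
by parts at both ends,
\[
  \E_G[p]=\sum_j q_j\,\Delta p_j
  \;\le\;\sum_j q_js_j\,\Delta x_j
  \;\le\;\sum_j C(q_j)\,\Delta x_j=\E_G[\vv x].
\]
Suppose that the rule respects $(\I,r)$. Then $x$ is constant on each
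$[s_{j+1},s_j)$, and by~\eqref{eq:ic} so is $p$. Taking $w=s_j$ and
$v\uparrow s_j$ in~\eqref{eq:ic} gives $\Delta p_j=s_j\Delta x_j$, so the
first inequality is an equality. So is the second: a price $s_j$ that is not
tight lies below $r$ or in the interior of an ironing interval, and then
$\Delta x_j=0$.
\end{proof}

\section{Additive Loss in Revenue}\label{sec:main}

The following is Theorem~3.1 of~\cite{RS16}, with $2$ in place of $3$.

\begin{theorem}[Main Theorem]\label{thm:main}
Consider an ordinal environment with $n$ bidders whose values are drawn
independently from an arbitrary distribution $F$ on $[0,H]$. Let $A$ be the
auction that Algorithm~\ref{alg:em} computes from $m$ independent samples of
$F$. With probability at least $1-\delta$, every truthful auction $M$
satisfies
\[
  \Rev(M)-\Rev(A)\;\le\;2\,n\,H\sqrt{\frac{\ln(2/\delta)}{2m}}.
\]
\end{theorem}

\subsection{The Empirical Myerson Auction}

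\begin{algorithm}[H]
\begin{enumerate}\setlength{\itemsep}{0pt}
\item From the samples, form $G=\min\{1,\Fest+\eps\}$.
\item Compute the ironing intervals $\I$ and the reserve price $r$ of $G$
      (Section~\ref{sec:curve}).
\item Return the auction $A=A^{(\I,r)}$.
\end{enumerate}
\caption{Empirical Myerson~\cite{RS16}.}\label{alg:em}
\end{algorithm}

The algorithm needs one sort and one planar convex hull. In~\cite{RS16} it is
described through the curve $q\cdot\Fest^{-1}(1-q-\eps)$, which equals $qs_j$
on $(q_{j-1},q_j]$.\footnote{At each jump we take the upper value, so that the
quantile $q_j$ corresponds to the price $s_j$. This convention is needed for
the peak of the curve, which the algorithm asks for, to be attained.} There,
the reserve is placed at the peak of the curve, and every gap between the
curve and its concave hull is ironed. Up to the peak, the hull is $C$ and the
gaps are our ironing intervals. The gaps beyond the peak contain only
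rejected bids. The two descriptions therefore give the same auction.

\subsection{Adjusted Payments Are Monotone}

The \emph{adjusted payment} of an interim rule $(x,p)$ is
$g=p+(1-x)\vv$. It is what the seller would collect if she valued the
allocation withheld from a bidder of value $v$ at $\vv(v)$ per unit.

\begin{lemma}\label{lem:monotone}
In every truthful auction, each adjusted payment is a nondecreasing function
from $[0,H]$ to $[0,H]$.
\end{lemma}

\begin{proof}
From $0\le p(v)\le v\,x(v)$ and $0\le\vv(v)\le v$ we get $0\le g(v)\le v$. For
$v<w$, the left inequality of~\eqref{eq:ic} gives
\[
  g(w)-g(v)\;\ge\;\bigl(v-\vv(v)\bigr)\bigl(x(w)-x(v)\bigr)
  +\bigl(1-x(w)\bigr)\bigl(\vv(w)-\vv(v)\bigr),
\]
and all four factors are nonnegative.
\end{proof}

\subsection{Bounding the Loss}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix samples for which the conclusion of Lemma~\ref{lem:dkw} holds. Let
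$g_i^M$ and $g_i^A$ be the adjusted payments of bidder $i$ in $M$ and in $A$.
Then
\begin{equation}\label{eq:chain}
  \E_F[g_i^M]-2\eps H\;\le\;\E_G[g_i^M]\;\le\;\E_G[\vv]
  \;=\;\E_G[g_i^A]\;\le\;\E_F[g_i^A].
\end{equation}
The two outer steps are Lemmas~\ref{lem:dkw} and~\ref{lem:monotone}. The two
inner steps are Lemma~\ref{lem:myerson}, since $g=\vv+(p-\vv x)$.

Let $x^M(\mathbf v)$ and $x^A(\mathbf v)$ be the expected allocations on the
profile $\mathbf v$. Summing~\eqref{eq:chain} over the bidders and cancelling
the terms $\E_F[\vv]$ gives
\[
  \Rev(M)-\Rev(A)\;\le\;2\eps nH+
  \E_{\mathbf v\sim F^n}\Bigl[\sum_i\vv(v_i)\,x_i^M(\mathbf v)
  -\sum_i\vv(v_i)\,x_i^A(\mathbf v)\Bigr].
\]
On every profile, $A$ maximizes $\sum_i\beta(v_i)x_i$ over $\X$. By ordinality
and Fact~\ref{fact:phi}, it also maximizes
$\sum_i\vv(\beta(v_i))x_i=\sum_i\vv(v_i)x_i$. The last expectation is
therefore at most zero.
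\end{proof}

In particular, $m\ge2n^2H^2\gamma^{-2}\ln(2/\delta)$ samples suffice for
additive loss $\gamma$. They give a $(1-\gamma)$-approximation whenever the
optimal revenue is at least $1$.

\section{Matroid and Position Environments}\label{sec:environments}

\begin{theorem}\label{thm:environments}
The bound of Theorem~\ref{thm:main} holds in every position environment and
every matroid environment, and in particular for a single item.
\end{theorem}

Both kinds of environment are downward-closed, so we only have to check that
they are ordinal. Given $w\ge0$, let $t_1>\dots>t_d$ be its distinct positive
entries and put $t_{d+1}=0$. Let $S_j=\{i:w_i\ge t_j\}$, and write
$x(S)=\sum_{i\in S}x_i$. If $f(0)=0$, then
\[
  \sum_i f(w_i)\,x_i=\sum_{j=1}^d\bigl(f(t_j)-f(t_{j+1})\bigr)\,x(S_j).
\]
Suppose that one feasible allocation maximizes all of $x(S_1),\dots,x(S_d)$
at once. When $f$ is the identity the coefficients above are positive, so
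every maximizer of $\sum_iw_ix_i$ does the same. For any nondecreasing $f$
they are nonnegative, and ordinality follows. The usual greedy algorithm
supplies such an allocation in both cases.

\subsection{Position Auctions}

There are slots of sizes $1\ge\alpha_1\ge\dots\ge\alpha_n\ge0$, and each
bidder receives at most one. Every feasible allocation has
$x(S)\le\alpha_1+\dots+\alpha_{|S|}$. Assigning the slots in decreasing order
of $w_i$ attains this bound for every $S_j$.

\subsection{Matroid Environments}

The feasible allocations are the indicator vectors of the independent sets of
a matroid. Choose a maximal independent subset of $S_1$, extend it to a
maximal independent subset of $S_2$, and so on. In a matroid, a maximal
independent subset of $S_j$ has maximum size, so the final set maximizes
every $x(S_j)$. This proves Theorem~\ref{thm:environments}.\qed

\subsection{Other Downward-Closed Environments}

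Ordinality was used only to show that $A$ maximizes $\sum_i\vv(v_i)x_i$. In a
general downward-closed environment, the seller can reject the bids below $r$
and maximize this sum directly, breaking ties by a rule that sees only the
rejected set and the numbers $\vv(v_i)$. A bidder's allocation is then zero
below $r$ and a nondecreasing function of $\vv(v_i)$ from $r$ upward. With
the usual payments, this auction is truthful and respects $(\I,r)$, so the
same proof bounds its loss by $2\eps nH$.

\section{No-Regret Algorithm}\label{sec:no-regret}

In the repeated setting of~\cite{RS16}, $n$ new bidders arrive in each of the
rounds $0,1,\dots,T$. The seller runs any truthful auction in round $0$. In
round $t\ge1$ she runs Algorithm~\ref{alg:em} on the $nt$ earlier bids, with
confidence parameter $\delta/T$.

\begin{theorem}
In an ordinal environment, with probability at least $1-\delta$, the losses
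in expected revenue of all rounds sum to at most
$nH+2H\sqrt{2nT\ln(2T/\delta)}$.
\end{theorem}

\begin{proof}
Round $0$ loses at most $nH$. By Theorem~\ref{thm:main} and a union bound,
with probability at least $1-\delta$ every round $t\ge1$ loses at most
$H\sqrt{2n\ln(2T/\delta)/t}$. Now use $\sum_{t=1}^Tt^{-1/2}\le2\sqrt T$.
\end{proof}

\end{document}
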